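# The Basin of a Hidden Attractor from the KCC Deviation Equation: Rigorous Results for the Wang–Chen System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wang–Chen system is a standard example of a flow whose only equilibrium is stable, but its hidden attractor and the basin of that attractor have been known only numerically. We prove that the system has a compact global attractor for every $a>0$, and that this fails at $a=0$. For all small $a>0$ we prove that a hidden attractor exists and that its basin is exactly the exterior of an infinite tube. A Kosambi–Cartan–Chern (KCC) deviation equation, solved in Bessel functions, gives the wall of the tube to leading order. The instability exponent is negative precisely inside the tube. When the constant term of the third equation is also small, we prove that the flow has positive topological entropy. No computer assistance is used.

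## I: INTRODUCTION

The classical chaotic attractors were found by following orbits that leave an unstable equilibrium. Leonov and Kuznetsov [1] called an attractor *hidden* when this procedure cannot reach it, because its basin avoids a neighbourhood of every equilibrium. Consider

$$\dot x=yz+a,\qquad \dot y=x^2-y,\qquad \dot z=b-4x. \tag{1.1}$$

For $b=1$ this is the system of Wang and Chen [2], which becomes Sprott's case E [3] at $a=0$. For $a,b>0$ its only equilibrium is asymptotically stable.

Simulations at $b=1$ and small $a$ show chaotic and periodic attractors beside the equilibrium [2,4], and a horseshoe has been located by computer [5]. Analytical work on this family has treated local Hopf bifurcations, integrability and the flow on the sphere at infinity [6,7]. To our knowledge, none of it proves that solutions are bounded or describes a basin globally.

Roy, Ray and Roy Chowdhury [8] proposed to predict the basin by KCC theory. They integrated the deviation equations numerically and compared the resulting instability exponent with the largest Lyapunov exponent. They later identified the two exponents for the Duffing oscillator [9]. Both exponents must still be computed orbit by orbit.

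Here we determine the basin by proof. Section III establishes boundedness for all $a,b>0$. Section IV contains the main result: for an interval of $b$ containing $1$ and all small $a>0$, it classifies the fate of every initial point and gives a formula for the basin boundary. Section V proves chaos for small $b$.

The upper thresholds for $a$ are not explicit, so we do not claim to cover the value $a=0.01$ used in [8]. We also do not show that the ranges of $b$ in Sections IV and V overlap, so we do not prove that the hidden attractor at $b=1$ is chaotic.

## II: REVIEW OF KCC THEORY AND THE INSTABILITY EXPONENT

For a system $\ddot X^i+2G^i(X,\dot X)=0$, put $N^i_j=\partial G^i/\partial\dot X^j$ and $D\xi^i/dt=\dot\xi^i+N^i_j\xi^j$. A deviation vector obeys the Jacobi equation $D^2\xi^i/dt^2=P^i_j\xi^j$, with deviation curvature [10]

$$P^i_j=-2\frac{\partial G^i}{\partial X^j}-2G^l\frac{\partial N^i_j}{\partial\dot X^l}+\dot X^l\frac{\partial N^i_j}{\partial X^l}+N^i_lN^l_j. \tag{2.1}$$

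We use $(X^1,X^2)=(z,y)$, a choice that stays regular at $y=0$. Equation (1.1) gives

$$\ddot z+4(yz+a)=0,\qquad \ddot y+\dot y-\tfrac12(b-\dot z)(yz+a)=0. \tag{2.2}$$

Hence $N^1_j=0$, $P^1_1=-4y$, $P^1_2=-4z$, and

$$\ddot\xi^1=-4y\,\xi^1-4z\,\xi^2. \tag{2.3}$$

As in [9], we keep only deviations that come from neighbouring solutions of the first-order system. Then $(\xi^1,\xi^2,\dot\xi^1)$ determines the whole variation. If $\phi_t$ is the flow of (1.1), the instability exponent is therefore

$$\delta(p)=\limsup_{t\to\infty}t^{-1}\ln\|D\phi_t(p)\|. \tag{2.4}$$

**Definition.** An *attractor* is a nonempty compact invariant set that uniformly attracts a neighbourhood of itself. Transitivity is not required. Its basin is denoted by $\mathcal B(\cdot)$. A *global attractor* attracts every compact set.

The second example in [8], Sprott's case A, preserves a Gaussian measure [11]. By Poincaré recurrence it has no attractor in this sense, so we study only (1.1).

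## III: BOUNDEDNESS OF THE SYSTEM WITH A SINGLE FIXED POINT

Put $\nu=b/2$. For $b>0$ the unique equilibrium is $S=(b/4,\ b^2/16,\ -16a/b^2)$, with characteristic equation

$$\lambda^3+\lambda^2+(\nu^2+8a/b)\lambda+\nu^2=0. \tag{3.1}$$

By the Routh–Hurwitz criterion, $S$ is asymptotically stable when $a>0$.

**Theorem 1.** *For all $a,b>0$, system (1.1) has a global attractor $\mathcal G$. For $a=0$ and $b>0$, an open set of orbits has $z\to+\infty$.*

Throughout, $0\le a,b\le m$ for a fixed $m\ge1$. The constants in Lemmas 1 and 2 depend only on $m$.

### A. Motion at large $y$

The half-space $y>0$ is forward invariant. There we set

$$\omega=\sqrt y,\qquad \sigma=\frac{x-b/4}{\omega},\qquad \zeta=\frac z2,\qquad I=\sigma^2+\zeta^2.$$

With $g=\frac12[(\sigma+\frac b{4\omega})^2-1]\ge-\frac12$, the system becomes

$$\dot\sigma=2\omega\zeta-g\sigma+\frac a\omega,\qquad \dot\zeta=-2\omega\sigma,\qquad \dot\omega=g\omega,\qquad \dot I=-2g\sigma^2+\frac{2a\sigma}{\omega}. \tag{3.2}$$

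In particular, $\omega$ loses less than half its value in any unit of time.

Solutions exist for all $t\ge0$. While $y\le0$, $y$ is bounded and $(x,z)$ solves a linear system with bounded coefficients. Once $y>0$, the inequality $\dot I\le I+2a\sqrt I/\omega$ bounds $I$ on finite intervals, and hence bounds $g$ and $\omega$.

**Lemma 1.** *Let $I_1=18e^3$. There is $\omega_1$ such that $\omega(t)\ge\omega_1$ implies $I(t+1)<I_1$.*

*Proof.* Take $t=0$, and put $\varepsilon=1/\omega(0)$ and $Q=1+I$. Since $|g|\le g+1$ and $g/\omega=-(1/\omega)^{\cdot}$, we have $\int_0^1(1+|g|)\omega^{-1}dt=O(\varepsilon)$. By (3.2),

$$\frac d{dt}\frac{\sigma\zeta}{\omega Q}=\frac{2(\zeta^2-\sigma^2)}Q+O\Big(\frac{1+|g|}{\omega}\Big).$$

Therefore $\int_0^1(\zeta^2-\sigma^2)Q^{-1}dt=O(\varepsilon)$.

For $\omega\ge m$ we have $2g\ge\sigma^2/2-2$ and $a/\omega\le1$, so

$$\frac d{dt}\frac{e^{3t}}Q\ge e^{3t}\frac{\sigma^4}{2Q^2}. \tag{3.3}$$

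If $I\le3$ somewhere in $[0,1]$, this gives $Q(1)\le4e^3$. Otherwise $\int_0^1\sigma^2Q^{-1}dt\ge\frac38-O(\varepsilon)\ge\frac13$. The Cauchy–Schwarz inequality and (3.3) then give $e^3/Q(1)\ge1/18$. ∎

Let $\mathcal R=\{\omega\ge\omega_1,\ I\le I_1\}$.

**Lemma 2.** *If $\omega_1$ is large enough, the following hold.*

*(i) On $\mathcal R$ there is a smooth function $U(\omega,\sigma,\zeta)=I+2\ln\omega+O(1/\omega)$, independent of $a$ and $b$, with $\partial U/\partial\omega>0$ and $\dot U\le-1/4$.*

*(ii) If $\omega(0)\ge2\omega_1$ and $I(0)\le1/4$, then $I\le1$ and $\omega\ge\omega(0)/2$ for all $t\le0$. Moreover $\omega\to\infty$ as $t\to-\infty$.*

*Proof.* We use first-order averaging. Let $q(\sigma,\zeta)$ be a polynomial and $\bar q$ its mean over the circles $I=\text{const}$. There is a polynomial $h$ with $2(\zeta\partial_\sigma-\sigma\partial_\zeta)h=q-\bar q$. On $\mathcal R$ it satisfies $(h/\omega)^{\cdot}=q-\bar q+O(1/\omega)$.

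Up to $O(1/\omega)$, we have $\dot I=\sigma^2-\sigma^4$ and $(\ln\omega)^{\cdot}=(\sigma^2-1)/2$. Subtracting the corresponding terms $h/\omega$ gives functions $J=I+O(1/\omega)$ and $V=\ln\omega+O(1/\omega)$ with

$$\dot J=\frac I2-\frac{3I^2}8+O(1/\omega),\qquad \dot V=\frac I4-\frac12+O(1/\omega). \tag{3.4}$$

Take $U=J+2V$. Since $1-I+3I^2/8\ge1/3$, part (i) follows.

As long as the two inequalities in (ii) hold, $\dot V\le-1/5$, and $\dot J>0$ wherever $J=1/2$. In backward time we therefore have $J<1/2$ and $V(t)\ge V(0)+|t|/5$, so both inequalities remain strict. Since $g$ stays bounded, there is no blow-up. ∎

### B. Proof of Theorem 1

Let $a,b>0$. No orbit stays in $y\le0$. Otherwise $\int_0^\infty e^tx^2dt\le|y(0)|$ and $|y|\le|y(0)|e^{-t}$. Then $z=O(1+t)$ and $\dot x\to a>0$, which contradicts the integral bound.

We claim that every orbit enters one fixed open ball at arbitrarily late times.

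Suppose that $\omega\ge2\omega_1$ at some time. By Lemma 1, the orbit is in $\mathcal R$ one time unit later and stays there as long as $\omega\ge\omega_1$. Since $U$ is bounded below on $\mathcal R$, the orbit reaches the compact set $\{\omega=\omega_1,\ I\le I_1\}$.

It remains to consider orbits with $0<y\le Y=4\omega_1^2$ for all large $t$. For these, $\int_t^{t+1}x^2dt\le2Y$. Each unit interval thus contains a time with $x^2\le2Y$, and $z$ varies on it by a bounded amount. Fix $z_*>64a/b^2$. If the orbit eventually avoids a sufficiently large fixed ball, then $|z|\ge z_*$ for all large $t$. There are two cases.

- If $z\ge z_*$, then $\dot x\ge a$, which is impossible.
- If $z\le-z_*$, then $\dot x\le a-z_*y$. Average over long intervals ending at times with $x^2\le2Y$. The means of $y$ and of $x^2=\dot y+y$ are at most $a/z_*+o(1)$. The mean of $\dot z$ therefore exceeds $b/2$, which contradicts $z<0$.

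This proves the claim. Let $K$ be the closed ball. By compactness, every point of $K$ returns to $K$ at some time in a fixed interval $[1,T]$. So $K'=\phi_{[0,T]}(K)$ is compact, is forward invariant, and absorbs every compact set. Then $\mathcal G=\bigcap_{t\ge0}\phi_t(K')$ is a global attractor. It consists of all bounded complete orbits.

Now let $a=0$. The ratio $s=x^2/y$ satisfies

$$\dot s=2xz-s(s-1). \tag{3.5}$$

Choose $\epsilon>0$ with $\epsilon(m+4\epsilon)<1/200$, and put

$$E=\{-\epsilon<x<0,\quad z>0,\quad xz>-\tfrac1{10},\quad \tfrac12<s<2\}. \tag{3.6}$$

This open set is forward invariant for $0\le b\le m$. Indeed, $x$ and $z$ increase in $E$, and $x$ cannot vanish while $s\ge1/2$. By (3.5), $\dot s>0$ at $s=1/2$ and $\dot s<0$ at $s=2$. At $xz=-1/10$ we have $(xz)^{\cdot}=(xz)^2/s+x(b-4x)>0$. Finally, $\dot z\ge b$ in $E$. ∎

## IV: THE HIDDEN ATTRACTOR AND ITS BASIN

### A. Deviation vectors along an invariant line

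At $a=0$ the line $L=\{x=b/4,\ z=0\}$ is invariant. Along the orbit in $L$ with initial height $y$, Eq. (2.3) decouples:

$$\ddot\xi+(\nu^2+\eta e^{-t})\xi=0,\qquad \eta=4y-\nu^2. \tag{4.1}$$

One solution is $\psi=e^{-i\nu t}F(\eta e^{-t})$, where

$$F(\eta)=\sum_{n\ge0}\frac{(-\eta)^n}{n!\,(1+ib)(2+ib)\cdots(n+ib)}.$$

For $\eta>0$, $F$ is a constant multiple of $\eta^{-ib/2}J_{ib}(2\sqrt\eta)$.

The solution with $\xi(0)=z$ and $\dot\xi(0)=b-4x$ has the form $\operatorname{Re}(Ze^{i\nu t})+o(1)$. The Wronskian $\psi\dot\xi-\dot\psi\xi$ is constant and tends to $i\nu Z$. Evaluating it at $t=0$ gives

$$Z(x,y,z)=zF(\eta)+\frac{(b-4x)F(\eta)+z\eta F'(\eta)}{i\nu}. \tag{4.2}$$

We also define

$$\kappa=\frac2{\nu(1+\nu^2)},\qquad l=\frac{\nu^2(10\nu^2-1-\nu^4)}{4(1+\nu^2)^2(1+4\nu^2)}. \tag{4.3}$$

We have $l>0$ exactly when $|b-2\sqrt3|<2\sqrt2$, and we then put $\rho=2\sqrt{\kappa/l}$. At $b=1$ the values are $\kappa=16/5$, $l=23/800$ and $\rho^2=10240/23$.

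**Theorem 2.** *Let $|b-2\sqrt3|<2\sqrt2$, for example $b=1$. For all sufficiently small $a>0$ the following hold.*

*(i) There are a saddle cycle $\Gamma$ and a hidden attractor $\mathcal A$ such that*

$$\mathbb R^3=\mathcal B(S)\ \sqcup\ W^s(\Gamma)\ \sqcup\ \mathcal B(\mathcal A).$$

*Every hidden attractor is contained in $\mathcal A$.*

*(ii) The set $\mathcal T=\mathcal B(S)\cup W^s(\Gamma)$ is a properly embedded solid cylinder running from $y=-\infty$ to $y=+\infty$. Its wall $W^s(\Gamma)$ is the boundary of both basins.*

*(iii) For each $H>0$ there is $C$ such that, for $a$ small depending on $H$, all points $p$ with $|y|\le H$ satisfy*

$$|Z(p)|<\rho\sqrt a-Ca\ \Longrightarrow\ p\in\mathcal B(S),\qquad |Z(p)|>\rho\sqrt a+Ca\ \Longrightarrow\ p\in\mathcal B(\mathcal A). \tag{4.4}$$

*(iv) The instability exponent is $-\kappa a+O(a^2)$ on $\mathcal B(S)$, is $2\kappa a+o(a)$ on $W^s(\Gamma)$, and is nonnegative on $\mathcal B(\mathcal A)$. Hence $\mathcal B(\mathcal A)$ is the interior of $\{\delta\ge0\}$.*

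### B. Behaviour near the fixed point

At $a=0$ the roots of (3.1) are $-1$ and $\pm i\nu$. Implicit differentiation shows that the complex pair has real part $-\kappa a+O(a^2)$.

We apply the centre-manifold reduction with its strong stable foliation [12, Ch. 5], followed by the Hopf normal form [13, Ch. 3]. They give coordinates $(u,w)\in\mathbb C\times\mathbb R$ near $S$, of any prescribed finite smoothness jointly with $a$, in which

$$\dot u=\lambda(a)u+c(a)u|u|^2+O(|u|^4),\qquad \dot w=-\beta(u,w,a)\,w. \tag{4.5}$$

Here $\lambda(0)=i\nu$, $\beta(0,0,0)=1$, and the first equation does not involve $w$. We normalize so that $z=u+\bar u$ to first order at $a=0$.

Similar Hopf computations appear in [6,7]. We give this one because the exact constant is needed. At $a=0$, with $v=y-\nu^2/4$,

$$\ddot z+\nu^2z=-4vz,\qquad \dot v+v=-\frac{\nu\dot z}4+\frac{\dot z^2}{16}.$$

On $w=0$ write

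$$z=2\operatorname{Re}(u+z_2u^2)+z_0|u|^2+\cdots,\qquad v=2\operatorname{Re}(v_1u+v_2u^2)+v_0|u|^2+\cdots.$$

The terms of first and second order give

$$v_1=-\frac{\nu^2(\nu+i)}{4(1+\nu^2)},\qquad z_2=\frac{4v_1}{3\nu^2},\qquad z_0=\frac{2\nu}{1+\nu^2},\qquad v_0=\frac{\nu^2}8,$$

$$(1+2i\nu)v_2=-\frac{2i}3v_1-\frac{\nu^2}{16}.$$

The coefficient of $u^2\bar u$ gives $2i\nu c(0)=-4(v_2+v_0+v_1z_0+\bar v_1z_2)$. Since $v_0$ and $\bar v_1z_2$ are real,

$$\operatorname{Re}c(0)=-\frac2\nu\left[\frac{\nu^3(5+\nu^2)}{8(1+\nu^2)(1+4\nu^2)}-\frac{\nu^3}{2(1+\nu^2)^2}\right]=l>0. \tag{4.6}$$

The Hopf theorem [13] now applies to the $u$-equation. For small fixed $u_0$ and small $a>0$, the disc $|u|\le u_0$ contains exactly one cycle $\Gamma$, and

$$|u|=\tfrac12\rho\sqrt a+O(a)\quad\text{on }\Gamma. \tag{4.7}$$

The cycle has nontrivial Floquet exponent $2\kappa a+o(a)$. It bounds a closed disc $\mathcal D$ whose interior is attracted to $0$. Orbits outside $\mathcal D$ cross $|u|=u_0$ transversally outward.

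### C. Proof of Theorem 2

**(i)** Let $\mathcal C=\{|u|<u_0,\ |w|<w_0\}$, with $\beta>0$ on its closure. We call $\{|u|\le u_0,\ w=\pm w_0\}$ its caps. Orbits can enter $\mathcal C$ only through the caps.

At $a=0$ the axis $u=0$ is the strong stable manifold of $S$, so it is a segment of $L$. The backward orbits of its two endpoints run along $L$ to $y=-\infty$ and $y=+\infty$. On $L\cap\{y>0\}$ we have $I=0$. Choosing $u_0$ small and then $a$ small, we find that the backward orbit of every point of the caps reaches

$$\{y<0\}\qquad\text{or}\qquad\{\omega>2\omega_1,\ I<1/4\}.$$

In the first case $y\to-\infty$ in backward time. In the second case $y\to+\infty$ by Lemma 2(ii). Thus **the caps do not meet $\mathcal G$.**

We can now split $\mathcal G$ in the manner of Conley's attractor–repeller pairs [14]. Take a compact forward invariant neighbourhood $O$ of $\mathcal G$ that misses the caps. Then $O'=O\setminus\mathcal C$ is compact and forward invariant. It is nonempty, because the circle $\{|u|=u_0,\ w=0\}$ lies on bounded complete orbits. Put

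$$\mathcal A=\bigcap_{t\ge0}\phi_t(O').$$

This is a nonempty compact invariant subset of $\mathcal G$. It misses the caps. It also misses the side of $\mathcal C$, because backward orbits from the side enter $\mathcal C$. So $O'$ is a neighbourhood of $\mathcal A$, and $\mathcal A$ is an attractor. It is hidden, since $\mathcal B(S)$ is a neighbourhood of the only equilibrium.

Every orbit enters $O$. It then either enters $O'$ and tends to $\mathcal A$, or remains in $\mathcal C$ and tends to $S$ or $\Gamma$. This gives the partition.

Suppose an attractor contains a point of $\mathcal C$ other than $S$. That point has $w=0$, since otherwise its backward orbit reaches a cap. The attractor therefore contains $\Gamma$. It then contains $S$, because points arbitrarily near $\Gamma$ tend to $S$. Hence every hidden attractor lies in $O'$, and so in $\mathcal A$.

**(ii)** By (i), $\mathcal T$ consists of the orbits that enter $\mathcal T_0=\mathcal D\times[-w_0,w_0]$. It is the union of $\mathcal T_0$ and the backward orbits of the two discs $\mathcal D\times\{\pm w_0\}$. These orbits never meet $\mathcal T_0$ again, because $\mathcal T_0$ is forward invariant and $|w|$ decreases in it.

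Rescale time so that the flow is complete. We obtain a continuous bijection $\mathcal D\times\mathbb R\to\mathcal T$. It is proper, because $O$ absorbs every compact set and misses the two discs. Its ends go to $y=\pm\infty$, as shown in (i).

An orbit in $W^s(\Gamma)$ eventually lies in $\mathcal C\cap\operatorname{int}O$. Nearby points with $u$ inside $\mathcal D$ tend to $S$, and those with $u$ outside $\mathcal D$ enter $O'$. So $W^s(\Gamma)$ bounds both basins.

**(iii)** Choose $T$ so large that, at $a=0$:

- $\phi_T$ maps $L\cap\{|y|\le H\}$ into $\mathcal C$;
- $\phi_{-T}$ maps the two endpoints of the axis into $\{y<-H\}$ and $\{\omega>2\max(\omega_1,\sqrt H),\ I<1/4\}$.

For small $a$, the second property also holds for the discs $\mathcal D\times\{\pm w_0\}$, whose diameter is $O(\sqrt a)$. At earlier times their orbits never meet the slab $|y|\le H$, by the monotonicity of $y$ in $y<0$ and by Lemma 2(ii). Consequently the part of $\mathcal T$ in the slab lies within $O(\sqrt a)$ of $L$. Moreover, a point $p$ of the slab lies in $\mathcal T$ exactly when $\phi_T(p)\in\mathcal T_0$.

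Let $p=(x,y,z)$ be within $O(\sqrt a)$ of $L$. Taylor's formula gives

$$u(\phi_T(p))=\hat u(T)+O(a).$$

Here $\hat u$ is the $u$-component of the variational solution along $L$, at $a=0$, with initial value $(x-b/4,0,z)$. By (4.5), $\dot{\hat u}=i\nu\hat u$ for $t\ge T$. The $z$-component of the same solution solves (4.1) and equals $2\operatorname{Re}\hat u+o(1)$. Thus $2|\hat u(T)|=|Z(p)|$.

In the slab, $|Z|$ is comparable to the distance from $L$. Comparison with (4.7) proves (4.4).

**(iv)** On $\mathcal B(S)$ and $W^s(\Gamma)$, the triangular form (4.5) gives the stated exponents. An orbit in $\mathcal B(\mathcal A)$ is bounded and stays away from $S$. Its velocity is therefore a variational solution bounded away from zero, so $\delta\ge0$. The last assertion follows from (ii). ∎

The map $(\xi(0),\dot\xi(0))\mapsto(\operatorname{Re}Z,-\nu\operatorname{Im}Z)$ preserves area, because (4.1) has no damping term. So each fixed plane $y=\text{const}$ meets the complement of the hidden basin in a set of area $\pi\nu\rho^2a/4+O(a^{3/2})$. For the Wang–Chen system this area is

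$$\frac{1280\pi}{23}\,a+O(a^{3/2}). \tag{4.8}$$

## V: CHAOS IN THE PRESENCE OF A STABLE FIXED POINT

**Theorem 3.** *There is $b_0>0$ such that, for each $b\in(0,b_0)$ and all sufficiently small $a>0$, the flow on $\mathcal G$ has positive topological entropy. In particular, $\delta>0$ almost everywhere for some ergodic invariant measure.*

The proof constructs a topological horseshoe by stretching along paths [15]. We take $m=1$ and work at $a=0$ until the last step.

### A. A section at large $y$

Choose $U_0$ so large that $U\ge U_0$ in $\mathcal R$ forces $\omega>2\omega_1$. The set

$$\Sigma=\{U=U_0,\ 1/4\le I\le I_1\}\subset\mathcal R$$

is a compact annulus transverse to the flow. Choose $\omega_2$ so large that $\omega_2/2$ exceeds $\omega$ everywhere on $\Sigma$ and $U>U_0$ on $\mathcal R\cap\{\omega\ge\omega_2/2\}$.

**Lemma 3.** *An orbit that starts on $\Sigma$ and has $\omega(t_*)\ge\omega_2$ returns to the interior of $\Sigma$ after time $t_*+1$.*

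*Proof.* By Lemmas 1 and 2(i), from time $t_*+1$ on we have $I<I_1$, and $U$ decreases until it equals $U_0$. If $I\le1/4$ at that moment, Lemma 2(ii) puts the whole past of the orbit in $\mathcal R$. There $U$ is strictly monotone, so the orbit could not have started on $\Sigma$. ∎

At $a=0$ the condition $I>0$ is invariant. Write $\sigma=\sqrt I\sin\theta$ and $\zeta=\sqrt I\cos\theta$, with $\theta\in\mathbb R$. Then

$$\dot\theta=2\omega-g\sin\theta\cos\theta. \tag{5.1}$$

So $\theta$ crosses multiples of $\pi/2$ transversally and only upward.

Let $\tilde\Sigma$ be the universal cover of $\Sigma$, and let $\Sigma_M=\tilde\Sigma\cap\{0\le\theta\le M\}$. A *crossing* is a path in $\Sigma_M$ that joins $\theta=0$ to $\theta=M$.

### B. Every crossing contains an escaping orbit

**Lemma 4.** *There are $M\in\pi/2+2\pi\mathbb N$ and $b_0>0$ such that, for $a=0$ and $0<b<b_0$, every crossing contains a point whose orbit satisfies $\theta<M$ for all $t\ge0$.*

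*Proof.* First take $b=0$. Then $s=\sigma^2$, and $\Phi=I+2\ln\omega$ satisfies

$$\dot\Phi=-(s-1)^2,\qquad |xz|\le\omega(\Phi-2\ln\omega). \tag{5.2}$$

Every orbit has $\omega\to0$. Otherwise it has a limit point with $\omega>0$, along whose orbit $\Phi$ is constant and $s\equiv1$. On that orbit $y$ and $x\ne0$ are constant. This forces both $z\equiv0$ and $\dot z\neq0$, which is impossible.

It follows that $x\to0$ and $xz\to0$. Once $|xz|<1/10$, Eq. (3.5) allows $s$ to cross $1/2$ only upward. So eventually either $s>1/2$ (type I) or $s<1/2$ (type II). For $p\in\tilde\Sigma$ let $n(p)$ be the final value of $\lfloor\theta/\pi\rfloor$. This integer part increases by one at each zero of $x$.

*Type I.* Here $x$ eventually has one sign. By the symmetry $(x,z)\mapsto(-x,-z)$ we may assume $x<0$, which corresponds to odd $n$. If $z$ were bounded, $x$ would be integrable. But $(1/x)^{\cdot}=-z/s$ would also be bounded, giving $|x|\ge\text{const}/(1+t)$. Hence $z\to+\infty$. By (3.5), eventually $s<2$, so the orbit enters $E$. Since $E$ is open and forward invariant, $n$ is constant near $p$.

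*Type II.* Here $\dot y\le-y/2$, so $z$ is bounded and $\Phi\to-\infty$. By (5.2), we can choose $t_0$ such that all orbits starting near $p$ have $s(t_0)<1/2$ and satisfy $y<1/32$ and $|xz|<1/10$ for $t\ge t_0$. Each such orbit has $s<1/2$ on a maximal interval $[t_0,t_1)$, where $t_1\le\infty$, and has $x\ne0$ afterwards.

Suppose $z(t_2)=0$ with $t_2\in[t_0,t_1)$. While $\dot z$ keeps its sign, the equation $\ddot z=-4yz$ gives $|z|\le|\dot z(t_2)|(t-t_2)$. Also

$$4\int_{t_2}^{t_1}(t-t_2)\,y\,dt\le\frac18\int_0^\infty te^{-t/2}dt=\frac12.$$

Thus $|x|\ge|x(t_2)|/2>0$ on $[t_2,t_1)$.

Since $\dot x=yz$, Rolle's theorem now shows that $x$ has at most one zero after $t_0$. If there is such a zero, the orbit is of type I. Indeed, otherwise $t_1=\infty$, and $x\to0$ produces a later zero of $z$, after which $|x|$ is bounded below.

We have shown that near any point $p$, the function $n$ takes only the values $n(p)$ and $n(p)+1$. It takes the second value only at points of type I. In particular, $n$ is locally bounded and lower semicontinuous.

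Choose an odd integer $k$ larger than all values of $n$ on $\{\theta=0\}$, and put $M=(k+1)\pi+\pi/2$. Let $\gamma\subset\Sigma_M$ be a connected set meeting both ends. The subset $\{n<k\}$ is closed, nonempty and proper in $\gamma$, so it is not open. Therefore $\gamma$ contains a type I point with $n=k$. Its orbit enters $E$ with $\theta<(k+1)\pi$.

Now suppose that the lemma fails for a sequence $b_j\to0$ and crossings $\gamma_j$. A subsequence converges in the Hausdorff metric to a connected set $\gamma$ meeting both ends. By continuous dependence, for large $j$ some orbit from $\gamma_j$ enters $E$ with $\theta<(k+1)\pi$. In $E$ we have $\sigma<0<\zeta$, so $\theta$ never reaches $M$. This is a contradiction. ∎

### C. Proof of Theorem 3

Fix $0<b<b_0$ and keep $a=0$. For $p\in\Sigma_M$, let $t_*(p)$ be the time at which $\theta=M$, and put $\Omega(p)=\omega(t_*(p))$. Put $\Omega(p)=\infty$ if there is no such time.

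We use one consequence of Sturm comparison. If $\omega(t)=\omega_*$, then $4y\ge\omega_*^2$ on $[t,t+1]$. Since $\ddot z+4yz=0$,

$$\theta(t')\ge\theta(t)+\omega_*-2\pi\qquad\text{for all }t'\ge t+1. \tag{5.3}$$

*The function $\Omega:\Sigma_M\to(0,\infty]$ is continuous.* Where $\Omega$ is finite, this follows from transversality. If $\Omega(p)=\infty$, the orbit eventually stays in one quadrant of the $(\sigma,\zeta)$ plane. Three quadrants are impossible:

- If $z>0$ and $x>b/4$, then $x$ increases, so $z$ decreases at least linearly.
- If $z<0$ and $x<b/4$, then $x$ decreases, so $z$ increases at least linearly.
- If $z<0$ and $x>b/4$, then $y$ and $|z|$ are eventually bounded below, so $x$ decreases at least linearly.

In the remaining quadrant, $z>0$ and $x<b/4$, both $x$ and $z$ increase. Then $\int yz\,dt<\infty$, so $y$ and $x^2$ are integrable. Hence $x\to0$ and $z\to\infty$.

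An orbit starting near $p$ therefore either never leaves this quadrant, or enters $\{z>0,\ x>b/4\}$ with $z$ as large as we wish. In the second case $\omega$ becomes arbitrarily large before the orbit leaves the new quadrant, and so before $\theta$ exceeds $M$. To see this, suppose that $y$ stayed bounded there. Then $\int x^2dt$ would be bounded over two time units, and $z$ would stay large throughout them. During the second unit $y\ge b^2/32$, so $\dot x$ would be large. This contradicts the bound on $\int x^2dt$.

By (5.3), the orbit reaches $\theta=M$ within one more time unit, while $\omega$ is still large. This proves continuity.

*The horseshoe.* Where $\omega_2\le\Omega<\infty$, Lemma 3 defines a return map $\Pi$ into $\tilde\Sigma$. It is continuous by transversality. Let $\Theta=\theta\circ\Pi$. By (5.3), $\Theta\ge\Omega-2\pi$.

Let $\Theta_0$ be the maximum of $\Theta$ on the compact set $\{\Omega=\omega_2\}$. Choose disjoint intervals $\Delta_i=[2\pi j_i,\,2\pi j_i+M]$, for $i=1,2$ and integers $j_i$, to the right of $\Theta_0+1$. Then choose $\omega_3>\omega_2$ so that $\Theta$ exceeds both intervals by more than $1$ on $\{\Omega=\omega_3\}$.

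The set $K=\{\omega_2\le\Omega\le\omega_3\}$ is compact. Every crossing has $\Omega<\omega_2$ at its end $\theta=M$, and has $\Omega=\infty$ somewhere by Lemma 4. It therefore contains a subpath in $K$ that joins the levels $\omega_2$ and $\omega_3$.

The orbit segments defining $\Pi|_K$ form a compact subset of $\{y>0,\ I>0\}$ and end transversally in the interior of $\Sigma$. So for small $a>0$ the map persists, with a continuous return time, and $\Theta$ changes by less than $1$.

For such $a$, put $K_i=K\cap\Theta^{-1}(\Delta_i)$. On $K_i$ define $\hat\Pi$ to be $\Pi$ followed by the shift $\theta\mapsto\theta-2\pi j_i$. The sets $K_1$ and $K_2$ are disjoint and compact. Every crossing contains a subpath in each $K_i$ that $\hat\Pi$ maps onto a crossing.

By induction and compactness, every sequence in $\{1,2\}^{\mathbb N}$ is the itinerary of some point. Thus $\hat\Pi$, restricted to the compact set of points that never leave $K_1\cup K_2$, has the full two-shift as a factor. By Abramov's formula, its suspension under the return time has positive entropy.

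The suspension maps onto a compact forward invariant set of (1.1). The fibres are finite, because a bounded time interval contains finitely many passages through $\Sigma$, and each passage has finitely many lifts in $\Sigma_M$. A factor map with finite fibres preserves topological entropy [16, Theorem 17].

The variational principle now gives an ergodic measure of positive entropy, necessarily supported in $\mathcal G$. By Ruelle's inequality [17], its largest Lyapunov exponent is positive. ∎

## VI: CONCLUSIONS

For small $a>0$, the basin problem posed in [8] for the Wang–Chen system has a complete answer. The stable equilibrium attracts the interior of a thin tube, a saddle cycle attracts its wall, and the hidden attractor attracts everything else. The single deviation equation (4.1) locates the wall, so no orbit needs to be integrated.

Two questions remain open. One is to find an explicit range of $a$ in Theorem 2. The other is whether $\mathcal A$ is chaotic at $b=1$, as the simulations in [2,4] suggest. The invariant set of Theorem 3 is not shown to be attracting, and its construction needs $b$ small only in Lemma 4.
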